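\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\CLF}{\mathrm{CLF}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Sharp Conjugator Length in Thompson's Group $F$]{Sharp Conjugator Length in Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conjugator length function of Thompson's group~$F$, with its standard two generators, is $n^2/14+O(n)$. More precisely, two conjugate elements of lengths at most $i$ and $j$ always have a conjugator of length at most $(i^2+j^2)/14+O(i+j)$. Up to the linear error term, this is best possible for all $i,j\geq 1$.
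\end{abstract}

\maketitle

Let $\ell$ be the word length on a group with a given finite generating set. For conjugate elements $f$ and $g$, the \newword{conjugator distance} $\cd(f,g)$ is the least value of $\ell(h)$ among all $h$ with $g=h^{-1}fh$. Its largest value subject to $\ell(f)+\ell(g)\leq n$ is the \newword{conjugator length function} $\CLF(n)$. We will also keep track of the two lengths separately, writing
\[
\CLF(i,j)=\max\{\cd(f,g)\mid f,g\text{ are conjugate},\ \ell(f)\leq i,\ \ell(g)\leq j\}.
\]

Conjugator length governs the cost of solving the conjugacy problem by direct search. It is linear for hyperbolic groups and mapping class groups, and quadratic for the integral Heisenberg group and Stallings' group. The survey of Bridson, Riley, and Sale~\cite{BRS} covers these and many other examples.

We are concerned with Thompson's group~$F$ (see~\cite{CFP}), and all lengths are measured in its standard generators $\{x_0,x_1\}$. Belk and Matucci~\cite{BM} proved that $\CLF$ is quadratic. Their upper bound is
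\[
\CLF(i,j)\leq 13i^2+j^2+27i+3j+20\qquad(i\leq j),
\]
and their estimates place the lower and upper limits of $\CLF(n)/n^2$ between $1/128$ and~$7/2$. Theirs is the result recorded for $F$ in~\cite{BRS}, and we know of no sharper one. We show that the limit exists and compute it.

\begin{maintheorem}
For Thompson's group $F$ with generators $\{x_0,x_1\}$, there is a constant $C$ such that
\[
\left|\CLF(i,j)-\frac{i^2+j^2}{14}\right|\leq C(i+j)
\]
for all $i,j\geq 1$. In particular,
\[
\CLF(n)=\frac{n^2}{14}+O(n).
\]
\end{maintheorem}

The constant $1/14$ refers to the standard generators, and we do not determine the linear term. All of our extremal examples are conjugate to~$x_0^{-1}$.

The upper bound in~\cite{BM} comes from the solution to the conjugacy problem by Guba and Sapir~\cite{GS}, in the form given in~\cite{BM14}. It counts nodes of strand diagrams, which determine word length only up to a factor. We start instead from the exact length formula of Belk and Brown~\cite{BB}, a variant of those of Fordham~\cite{For} and Guba~\cite{Guba}. We rewrite it as a count of walls, adding a second family to the walls used by Farley~\cite{Far}. We then examine a conjugator one fundamental domain at a time, as in the work of Brin and Squier~\cite{BS}, the stair algorithm of Kassabov and Matucci~\cite{KM}, and the Mather invariants of~\cite{BM14}.

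The main new ingredient is an inequality. Suppose that the part of a word for $f$ lying in $H$ consecutive fundamental domains has length $W$, and that it changes the number of walls per domain in the conjugator by~$d$. Then $d\leq W$, and we prove that
\[
3d+8H\leq 4W+O(1).
\]
Optimizing under these two constraints gives $1/14$. For the lower bound we combine the two extreme cases $(W,d)=(2H,0)$ and $(W,d)=(8H,8H)$. The repeating pattern that realizes the second case is taken from the examples in~\cite{BM}.

Section~1 recalls forest diagrams and the length formula, and Section~2 expresses that formula in terms of walls. The upper bound is proved in Section~3 and the lower bound in Section~4. Throughout, the constants implicit in $O(\cdot)$ are absolute.

\section{Forest Diagrams}

Following~\cite{BB}, we realize $F$ as the group of increasing piecewise-linear homeomorphisms of~$\R$ that have finitely many breakpoints, all with dyadic coordinates, have slopes that are powers of~$2$, and are integer translations near $\pm\infty$. The product is composition, and the generators are
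\[
x_0(t)=t-1,\qquad
x_1(t)=\begin{cases}t&t\leq 0,\\ t/2&0\leq t\leq 2,\\ t-1&t\geq 2.\end{cases}
\]

A \newword{chart} is the restriction $J$ of an element of $F$ to $[0,1]$. We think of it as a parametrized interval, with \newword{midpoint} $J(1/2)$ and with left and right \newword{halves} $t\mapsto J(t/2)$ and $t\mapsto J((t+1)/2)$. Charts are equal only if they are equal as maps, but words such as ``contains'' refer to their images. Two charts \newword{overlap} if their interiors meet. The group $F$ acts on charts by composition. We regard each interval $[a/2^r,(a+1)/2^r]$, with $a\in\Z$ and $r\geq 0$, as a chart by parametrizing it linearly.

\begin{definition}
The \newword{standard marking} $M_0$ of $\R$ consists of the following.
\begin{enumerate}
\item The set $D(M_0)$ of all the charts $[a/2^r,(a+1)/2^r]$. The maximal ones are its \newword{roots}, and the root $[0,1]$ is its \newword{pointer}.
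\item The set $\Z$ of \newword{exterior points}. The integers $j\leq 0$ are its \newword{left points}.
\end{enumerate}
A \newword{marking} is an image $hM_0$ of this structure under some $h\in F$. We put $\dist(hM_0,h'M_0)=\ell(h^{-1}h')$.
\end{definition}

If two members of $D(M)$ overlap, then one is obtained from the other by repeated halving. Each member lies in only finitely many others. Each dyadic point is either exterior or is the midpoint of a unique member.

For two markings $M$ and $M'$, the set $D(M)\sd D(M')$ is finite. The maximal members of $D(M)\cap D(M')$ tile the line. We call them the \newword{leaves} of the pair, and we call their endpoints \newword{spaces}. A member of $D(M)\cup D(M')$ lies in $D(M)\sd D(M')$ if and only if it has a space in its interior. The \newword{support} of the pair is the smallest closed interval containing both pointers and all members of $D(M)\sd D(M')$. Its endpoints are exterior for both markings, and the leaves outside it are roots for both.

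For $M=hM_0$ and $M'=h'M_0$, this is the reduced forest diagram of $h^{-1}h'$, whose carets are the members of $D(M)\sd D(M')$. Give each space $p$ a label for~$M$, namely the first of the following that applies:
\begin{itemize}
\item $\mathbf L$ if $p$ is a left point of $M$;
\item $\mathbf N$ if $p$ is the left endpoint of a member of $D(M)\setminus D(M')$;
\item $\mathbf R$ if $p$ is exterior for $M$;
\item $\mathbf I$ otherwise.
\end{itemize}
Label $p$ for $M'$ in the same way, and give it a weight according to its two labels:
\[
\begin{array}{c|cccc}
&\mathbf L&\mathbf N&\mathbf R&\mathbf I\\ \hline
\mathbf L&2&1&1&1\\
\mathbf N&1&2&2&2\\
\mathbf R&1&2&2&0\\
\mathbf I&1&2&0&0
\end{array}
\]

\begin{theorem}[{Belk and Brown \cite[Section~4.2]{BB}}]\label{thm:BB}
The distance $\dist(M,M')$ equals $|D(M)\sd D(M')|$ plus the sum of the weights of the spaces in the interior of the support.
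\end{theorem}

\section{Walls and Length}

With each chart $J$ we associate two formal objects called \newword{walls}: the \newword{caret} on $J$, which is \newword{located} at the midpoint of $J$, and the \newword{flag} on $J$, which is located at its left endpoint. The group $F$ acts on walls, compatibly with locations.

For a marking $M$, let $E(M)$ consist of the carets on all members of $D(M)$, the flags on all their right halves, and the flags on the roots to the right of the pointer. Thus $E(M)$ has one caret at each dyadic point that is not exterior. It has one flag at each dyadic point $p$ that is not a left point, and this flag is on the largest member of $D(M)$ with left endpoint~$p$.

Given two markings $M$ and $M'$, call a point \newword{idle} if it lies in the interior of the support, is exterior for both markings, and is not the location of a wall of $E(M)\sd E(M')$. The \newword{cost} of a point is $2$ if it is idle. Otherwise it is the number of walls of $E(M)\sd E(M')$ located there.

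\begin{proposition}\label{prop:cost}
The sum of all costs is $\dist(M,M')$. The points of nonzero cost are exactly the spaces in the interior of the support. If such a space is a left point for each of the two markings for which it is exterior, then its cost is at least~$2$.
\end{proposition}

\begin{proof}
The two markings have the same walls at points interior to a leaf and at points outside the interior of the support. Let $p$ be any other point, so that $p$ is a space. Each marking for which $p$ is not exterior contributes a caret at $p$ to $E(M)\sd E(M')$, and these carets account for $D(M)\sd D(M')$.

The number of flags of $E(M)\sd E(M')$ at $p$ is $1$ if exactly one label is $\mathbf L$. It is $2$ if neither label is $\mathbf L$ and some label is~$\mathbf N$, and it is $0$ otherwise. This agrees with the weight except for the pairs $\mathbf{LL}$ and $\mathbf{RR}$, which are precisely the idle points. So the first claim follows from Theorem~\ref{thm:BB}.

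If $p$ carries no caret of $E(M)\sd E(M')$, then it carries a flag or is idle, which gives the second claim. Under the last hypothesis, $p$ carries two carets, or carries a caret and a flag, or is idle.
\end{proof}

Now fix a nontrivial $f\in F$. By the leaves, spaces, support, and costs \newword{of a marking} $M$ we mean those of the pair $(M,f^{-1}M)$. If $M=hM_0$, the total cost is $\ell(h^{-1}fh)$, and the support contains at most $\ell(h^{-1}fh)+2$ spaces. A \newword{transition} of $M$ is a wall $\omega$ such that exactly one of $\omega$ and $f\omega$ lies in $E(M)$. The transitions are thus the members of $E(M)\sd E(f^{-1}M)$. A \newword{bump} is a component of $\{t\mid f(t)\neq t\}$.

\begin{lemma}\label{lem:fixed}
Let $M$ be a marking with support $S$, and let $u$ be a finite endpoint of a bump.
\begin{enumerate}
\item The point $u$ lies in $S$, and it is a space if and only if it is dyadic.
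\item If $u$ is interior to a leaf $J$, then it is the only fixed point in $J$. Moreover, if $\psi\in\{f,f^{-1}\}$ is contracting at $u$, then the charts $\psi^NJ$ for $N\geq 0$ lie in $D(M)$ and shrink to~$u$.
\item Every bump contains a space belonging to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating we may assume that $M=M_0$. Then $f$ is affine on each leaf and is a translation on each ray of $\R\setminus S$, so $u\in S$.

In (2), the slope of $f$ on $J$ is not~$1$, so $J$ and $fJ$ are strictly nested. Since $f$ matches the members of $D(M)$ inside $J$ with those inside $fJ$, the map $\psi$ sends members inside $J$ to members inside~$J$. This proves (2). It also completes (1), since a dyadic point is interior to only finitely many members.

Finally, a bounded bump lies in $S$ and does not lie in a single leaf, while an unbounded bump contains an endpoint of~$S$.
\end{proof}

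We will want nearly all exterior points in the support to be left points. Say that $M$ is \newword{adapted} to $f$ if there is an \newword{exceptional interval} $X$ with the following two properties. First, $X$ is either empty or has the form $[f^{-1}(t),t)$ and lies in an unbounded bump. Second, every space in the interior of the support and outside $X$ satisfies the last hypothesis of Proposition~\ref{prop:cost}.

\begin{lemma}\label{lem:adapted}
If $f(t)\geq t$ near $+\infty$, then there is a marking $M$ adapted to $f$ such that both $\dist(M_0,M)$ and the total cost of $M$ are at most $\ell(f)$.
\end{lemma}

\begin{proof}
The letters $x_0^{-1},x_1^{-1}$ act as $t+1$ on $[1,\infty)$, and the letters $x_0,x_1$ act as $t-1$ on $[2,\infty)$. Let $s_n\cdots s_1$ be a shortest word for $f$, and let $e_k$ be minus the exponent sum of $s_k\cdots s_1$. Then $e=e_n\geq 0$ by hypothesis. Permuting the word cyclically so that it starts where $e_k$ is least, we can make every $e_k$ nonnegative.

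The new word represents a conjugate $g=v^{-1}fv$ with $\ell(v),\ell(g)\leq \ell(f)$, and $g(t)=t+e$ for all $t\geq 1$. Hence the support of $(M_0,g^{-1}M_0)$ lies in $(-\infty,1]$, and $M_0$ is adapted to $g$ with $X=[g^{-1}(1),1)$. Take $M=vM_0$.
\end{proof}

\section{An Upper Bound}

Fix a nontrivial $f\in F$ and a marking $M$ adapted to $f$, with support $S$, and write $D=D(M)$. We first consider a single bump~$U$. Divide it into half-open fundamental domains $U_i=f^i(U_0)$ with irrational endpoints, and say that the points of $U_i$ have \newword{height}~$i$. Let $w_i$ be the total cost of the points of $U_i$, and put
\begin{gather*}
\gamma(i)=\{\omega\mid \omega\text{ is located in }U_0\text{ and }f^i\omega\in E(M)\},\\
d(x,y)=|\gamma(x)\sd\gamma(y)|,\qquad W(x,y)=\sum_{x\leq i<y}w_i,\qquad n=\sum_i w_i.
\end{gather*}
The walls in $\gamma(i)\sd\gamma(i+1)$ correspond to the transitions located in $U_i$, so
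\begin{equation}\label{eq:lip}
d(x,y)\leq W(x,y)\qquad(x\leq y).
\end{equation}
Let $a$ and $b$ be the least and greatest heights of the spaces in $U\cap S$. Then $w_i=0$ for $i\notin[a,b]$. Hence $\gamma(i)$ has a constant value $\gamma(-\infty)$ for $i\leq a$, and a constant value $\gamma(\infty)$ for $i>b$. The sets $\gamma(\pm\infty)$ do not depend on $M$, since any two of the sets $E(M)$ have finite symmetric difference.

Suppose $a<i<b$, and let $J\in D\cap f^{-1}D$ meet $U_i$. Then $J$ lies between two spaces of $U$, so it contains no fixed point. The members $J$ and $fJ$ of $D$ are therefore not nested, and so do not overlap. Thus $J$ is \newword{short}: no two of its interior points lie in the same $f$-orbit. In particular, $U_i$ contains a space whenever $a\leq i\leq b$.

\begin{lemma}\label{lem:key}
Whenever $a\leq x\leq y\leq b+1$, we have
\begin{equation}\label{eq:key}
3d(x,y)+8(y-x)\leq 4W(x,y)+O(1).
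\end{equation}
\end{lemma}

\begin{proof}
Call $i$ \emph{thin} if $a<i<b$ and $w_{i-2}+w_{i-1}+w_i+w_{i+1}<32$. If no thin index lies strictly between $x$ and $y$, then grouping terms in fours gives $W(x,y)\geq 8(y-x)-24$, and \eqref{eq:key} follows from \eqref{eq:lip}. By cutting $[x,y]$ at its first and last thin indices, we may therefore assume that $x<y$ are both thin.

\smallskip
\emph{Step 1: Choosing two orbits.}
Call a chart $J\in D$ with midpoint in $U_x$ \emph{stable} if $f^jJ\in D$ for $|j|\leq 2$. By thinness, fewer than $32$ of these charts are unstable. A stable chart is short, so it lies in $U_{x-1}\cup U_x\cup U_{x+1}$.

Let $\mathcal L$ be the set of all $f$-translates of stable charts. A member of $\mathcal L$ that overlaps a stable chart is a translate by at most two steps, and so lies in~$D$. It follows that overlapping members of $\mathcal L$ are related by repeated halving, and that $\mathcal L$ has a maximal member~$J_0$. The left endpoint $p$ of $J_0$ is interior to no member of $\mathcal L$, and its midpoint $q$ is interior only to~$J_0$. As $J_0$ is short, $p$ and $q$ give distinct points of the circle $U/\langle f\rangle$, which they cut into two arcs.

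The same construction at height $y$ gives points $p',q'$ and a second division of the circle into two arcs. Given two partitions of a set into two nonempty parts, some pair of elements is separated by both. So we can choose irrational points $\alpha,\beta\in U$ that lie in different arcs for each division.

Call the points in the orbits of $\alpha$ and $\beta$ \emph{special}, and call the open intervals between consecutive special points \emph{gaps}. Each gap contains a translate of $p$ or $q$, and also a translate of $p'$ or~$q'$. Call a wall \emph{big} if its chart contains at least two special points, and \emph{small} otherwise.

The chart of a big wall contains a gap. Hence a big caret of $E(M)$ located in $U_x$ is either on an unstable chart or on a translate of $J_0$, and there are at most $32$ such carets. A big flag of $E(M)$ located in $U_x$ is either at the midpoint of one of these or at an exterior point. There are at most $w_x<32$ exterior points in $U_x$. The same holds at height $y$, so $\gamma(x)\cup\gamma(y)$ contains only $O(1)$ big walls.

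\smallskip
\emph{Step 2: Counting in the gaps.}
Let $V=U_x\cup\dots\cup U_{y-1}$. Define the \emph{excess} of a point of $V$ to be its cost, minus $1$ for each small caret transition located there, minus $\frac12$ for each small flag transition located there. Excesses are nonnegative. We claim that the total excess of $V$ is at least $2(y-x)-O(1)$.

There are $2(y-x)-1$ gaps in $V$, and at most three of them meet the exceptional interval. Let $G$ be one of the others.

Suppose first that $G$ contains a space. If one of $M$ and $f^{-1}M$ has no exterior point in $G$, consider the smallest chart of that marking containing~$G$. It has its midpoint in $G$ and a space in its interior, so the caret on it is a big transition located in~$G$. Otherwise $G$ contains a left point of each marking. Either these coincide and give an idle point, or they are distinct and each is idle or carries a flag transition. In every case the excess of $G$ is at least~$1$.

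Now suppose that $G$ contains no space, so that it lies in a leaf~$J$. As $J$ is short, its left endpoint $t$ lies in the gap $G^-$ immediately to the left of~$G$. Every wall of $M$ or $f^{-1}M$ located at $t$ has a chart containing $J$, and is therefore big. So the excess of $t$ equals its cost. Apart from $O(1)$ choices of $G$, the gap $G^-$ lies in $V$ and avoids the exceptional interval. Its excess is then at least $2$ by Proposition~\ref{prop:cost}, which is enough for both $G^-$ and~$G$. This proves the claim.

\smallskip
\emph{Step 3: Comparing carets and flags.}
Let $\delta_c$ and $\delta_f$ be the numbers of carets and flags in $\gamma(x)\sd\gamma(y)$. Each small wall in this set has a translate that is a transition located in~$V$. By Steps 1 and 2,
\[
\delta_c+\tfrac12\delta_f\leq W(x,y)-2(y-x)+O(1).
\]
At a dyadic point of $U_0$ that is exterior for neither $f^{-x}M$ nor $f^{-y}M$, each of these markings has a caret, and has a flag on the right half of that caret's chart. If the flags differ then so do the carets. Only $O(1)$ points of $U_0$ are exterior for either marking, so $\delta_f\leq\delta_c+O(1)$. Therefore
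\[
3d(x,y)\leq 4\delta_c+2\delta_f+O(1)\leq 4W(x,y)-8(y-x)+O(1).\qedhere
\]
\end{proof}

The number of bumps can be comparable to $\ell(f)$, so we cannot afford the error in \eqref{eq:key} once for each of them. The next estimate has no error term.

\begin{lemma}\label{lem:exact}
If both endpoints of $U$ are finite and non-dyadic, then
\[
1\leq b-a\leq \frac n2-\frac{d(-\infty,\infty)}{4}.
\]
\end{lemma}

\begin{proof}
Let $J_-$ and $J_+$ be the leaves containing the repelling and attracting endpoints of~$U$. Their endpoints in $U$ have heights $a$ and $b$ respectively. The charts $fJ_-$ and $J_+$ lie in $D$, and neither contains the fixed point of the other. So they do not overlap, and $a+1\leq b$.

Let $\delta_c$ and $\delta_f$ count the carets and flags in $\gamma(-\infty)\sd\gamma(\infty)$. Then $\delta_c$ is the number of orbits of carets located in $U$ that contain an odd number of transitions. Suppose $a<i\leq b$ and $U_i$ has no exterior point of~$M$. The smallest $J\in D$ containing $U_i$ has its midpoint in $U_i$. Both $J$ and $f^{-1}J$ have spaces in their interiors, so their carets are two transitions in one orbit. The pairs obtained from different $i$ are disjoint. If there are $r$ such indices, then $U$ contains at least $\delta_c+2r$ caret transitions.

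Each of $M$ and $f^{-1}M$ has at least $b-a-r$ exterior points in~$U$. These are all left points, since $U$ is bounded. Such a point is idle if it is exterior for both markings, and carries a flag transition otherwise. This accounts for a further cost of at least $2(b-a-r)$, so $n\geq\delta_c+2(b-a)$.

Finally, $U_i$ has no exterior points when $|i|$ is large, so Step 3 above gives $\delta_f\leq\delta_c$. Hence $d(-\infty,\infty)\leq 2\delta_c\leq 2n-4(b-a)$.
\end{proof}

A \newword{block} of $f$ is a component of the complement of the closure of its set of dyadic fixed points. It consists of consecutive bumps $U^1,\dots,U^m$, separated by non-dyadic fixed points $u_1,\dots,u_{m-1}$. We attach a subscript $j$ to the quantities belonging to $U^j$. Once the fundamental domains of each bump are numbered, we define $\gamma,d,W,n$ for the block as before, using $\bigcup_jU^j_i$ in place of~$U_i$. We also put $a=\min a_j$ and $b=\max b_j$. Inequality \eqref{eq:lip} continues to hold.

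\begin{lemma}\label{lem:block}
Let $M$ and $M'$ both be adapted to $f$. The fundamental domains in the bumps of a block can be numbered so that, for each of $M$ and $M'$, the block satisfies \eqref{eq:key} whenever $a\leq x\leq y\leq b+1$.
\end{lemma}

\begin{proof}
We may assume $m\geq 2$. Primes will denote quantities belonging to~$M'$. Let $l_j$ and $r_j$ be the heights of the leftmost and rightmost spaces in $U^j\cap S$. These are $a_j$ and $b_j$, in an order that depends only on~$f$.

Let $J$ and $J'$ be the leaves of $M$ and $M'$ containing $u_j$, and let $\psi$ be as in Lemma~\ref{lem:fixed}. For any $i$, the charts $\psi^Nf^iJ$ and $\psi^NJ'$ both lie in $D$ when $N$ is large, so $f^iJ$ and $J'$ are nested. Hence there is an integer $o_j$ such that $J'$ lies between $f^{o_j}J$ and $f^{o_j+1}J$ in the order of inclusion. Comparing endpoints, we get
\begin{equation}\label{eq:offset}
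r'_j-r_j\in\{o_j,o_j+1\}\qquad\text{and}\qquad l'_{j+1}-l_{j+1}\in\{o_j,o_j+1\}.
\end{equation}

Now let $1<j<m$. Write $\Delta_j=d_j(-\infty,\infty)$, which is the same for both markings, and $H_j=b_j-a_j$. Put
\[
T_j=\frac{n_j}{2}-\frac{3\Delta_j}{8},\qquad T'_j=\frac{n'_j}{2}-\frac{3\Delta_j}{8}.
\]
By \eqref{eq:offset}, Lemma~\ref{lem:exact}, and the inequality $\Delta_j\leq\min(n_j,n_j')$, we have
\[
|o_j-o_{j-1}|\leq |H_j-H_j'|+1\leq\max(H_j,H'_j)\leq\frac{\max(n_j,n'_j)}{2}-\frac{\Delta_j}{4}\leq T_j+T'_j.
\]
So the line $\xi'-\xi=o_j-o_{j-1}$ meets the rectangle $|\xi|\leq T_j$, $|\xi'|\leq T'_j$. The point $(r_j-l_j,\,r'_j-l'_j)$ is within $O(1)$ of the line by \eqref{eq:offset}, and within $O(1)$ of the rectangle by Lemma~\ref{lem:key}. It is therefore within $O(1)$ of a point $(\xi_j,\xi'_j)$ of their intersection.

Put $\lambda_1=r_1$ and $\lambda'_1=r_1+o_1$. For $1<j<m$ put $\lambda_j=\lambda_{j-1}+\xi_j$ and $\lambda'_j=\lambda'_{j-1}+\xi'_j$, so that $\lambda'_j-\lambda_j=o_j$. For each $j\geq 2$, renumber the domains of $U^j$ so that $l_j=\lfloor\lambda_{j-1}\rfloor$. Finally put $\lambda_0=l_1$, $\lambda_m=r_m$, $\lambda'_0=l'_1$, and $\lambda'_m=r'_m$. There is then an absolute constant $K$ with
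\[
|l_j-\lambda_{j-1}|\leq K-1\quad\text{and}\quad|r_j-\lambda_j|\leq K-1\qquad(1\leq j\leq m).
\]
Moreover, since $|\xi_j|\leq T_j$,
\begin{equation}\label{eq:noerror}
3\Delta_j+8|\lambda_j-\lambda_{j-1}|\leq 4n_j\qquad(1<j<m).
\end{equation}
The same statements hold for $M'$, so it suffices to treat $M$.

Let $a\leq x\leq y\leq b+1$. By \eqref{eq:lip} we may assume $y-x>2K$. Some $\lambda_j$ is at most $x+K$, and some $\lambda_j$ is at least $y-K$. Choose one index of each kind, as close together as possible, and name them $s$ and $t$ so that $s<t$. Then $x+K<\lambda_j<y-K$ for $s<j<t$. Let $\bar\lambda_j$ be the point of $[x,y]$ nearest to $\lambda_j$, and consider the inequality
\[
3d_j(x,y)+8|\bar\lambda_j-\bar\lambda_{j-1}|\leq 4W_j(x,y).
\]
For $s+1<j<t$ we have $[a_j,b_j+1]\subseteq[x,y]$, so this is \eqref{eq:noerror}. For $j=s+1$ and $j=t$ it holds up to $O(1)$, by Lemma~\ref{lem:key} applied to $[x,y]\cap[a_j,b_j+1]$. Every other bump satisfies $3d_j(x,y)\leq 4W_j(x,y)$. Adding these inequalities gives \eqref{eq:key}, since $|\bar\lambda_t-\bar\lambda_s|\geq y-x-2K$.
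\end{proof}

\begin{lemma}\label{lem:opt}
If a block satisfies \eqref{eq:key} whenever $a\leq x\leq y\leq b+1$, then there is an integer $c\in[a,b+1]$ such that
\[
\sum_{i<c}d(-\infty,i)+\sum_{i\geq c}d(i,\infty)\leq\frac{n^2}{14}+O(n).
\]
\end{lemma}

\begin{proof}
Let $P_-(i)=\max_{j\leq i}d(-\infty,j)$ and $P_+(i)=\max_{j\geq i}d(j,\infty)$, and let $P$ be the minimum of these two functions. Let $c$ be the least integer with $c\geq a$ and $P_-(c)\geq P_+(c)$. Then $c\leq b+1$, and the sum in question is at most $\sum_iP(i)$.

Let $T=\max P$, so $T\leq n$. For $0<s\leq T$, the integers with $P(i)\geq s$ form an interval $[x,y]\subseteq[a,b]$, and $d(-\infty,x)\geq s$ and $d(y,\infty)\geq s$. This interval contains the corresponding interval $[\hat x,\hat y]$ for $s=T$. Write $\sigma=d(-\infty,x)$. Applying \eqref{eq:lip} on $[a,x]$ and \eqref{eq:key} on $[x,\hat x]$ gives
\[
4W(a,\hat x)\geq 4\sigma+3(T-\sigma)+8(\hat x-x)-O(1)\geq s+3T+8(\hat x-x)-O(1).
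\]
In the same way $4W(\hat y,b+1)\geq s+3T+8(y-\hat y)-O(1)$. Also $4W(\hat x,\hat y)\geq 8(\hat y-\hat x)-O(1)$. Adding these three inequalities, we find that
\[
y-x+1\leq\frac n2-\frac{3T}{4}-\frac s4+O(1).
\]
Integrating over $s$ gives
\[
\sum_iP(i)\leq \frac{nT}{2}-\frac{7T^2}{8}+O(n)=\frac{n^2}{14}-\frac78\Bigl(T-\frac{2n}{7}\Bigr)^2+O(n).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
If $f,g\in F$ are conjugate, then
\[
\cd(f,g)\leq\frac{\ell(f)^2+\ell(g)^2}{14}+O\bigl(\ell(f)+\ell(g)\bigr).
\]
\end{theorem}

\begin{proof}
Write $g=h^{-1}fh$ and $N=\ell(f)+\ell(g)$, and assume $f\neq 1$. The two elements agree near $+\infty$. Inverting both if necessary, we may assume that Lemma~\ref{lem:adapted} applies to them. It gives markings $M$ and $M'$ adapted to $f$, of total costs at most $\ell(f)$ and $\ell(g)$, with $\dist(M_0,M)\leq\ell(f)$ and $\dist(hM_0,M')\leq\ell(g)$. Let $S$ and $S'$ be their supports. For any $z$ that commutes with $f$, we have
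\[
\cd(f,g)\leq\ell(zh)\leq\dist(M,zM')+N.
\]

We define $z$ piecewise, fixing the endpoints of all blocks. On a block, number the domains as in Lemma~\ref{lem:block}, obtain $c$ and $c'$ from Lemma~\ref{lem:opt}, and let $z=f^{c-c'}$. Next let $I$ be a component of the fixed set of $f$ that is not a point. By Lemma~\ref{lem:fixed}, $I$ is tiled by leaves of $M$ and also by leaves of~$M'$. If $I$ is bounded, halve pieces in the tiling with fewer pieces until the two numbers agree. Let $z$ map the pieces for $M'$ to the pieces for $M$ as charts, in order, starting from a finite endpoint of~$I$. This defines an element $z\in F$ that commutes with~$f$. The marking $zM'$ has support $zS'$ and the same total cost as~$M'$.

We now count the walls of $E(M)\sd E(zM')$. None is located in the interior of one of the pieces above. None is located at an endpoint of a piece outside $S\cup zS'$, since there the pieces are roots of both markings and lie on the same side of both pointers. This leaves $O(N)$ endpoints of pieces and of blocks, each carrying at most four walls.

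Next consider the walls located in a block whose charts contain an endpoint of the block in their interior. That endpoint is a space for both $M$ and $zM'$, so the caret on such a chart is a transition of one of these markings. There are therefore at most $2N$ such walls in all.

On every other wall located in a block, $z$ acts as $f^{c-c'}$. The number of these that lie in $E(M)\sd E(zM')$ is at most
\[
\sum_i\bigl|\gamma(i)\sd\gamma'(i+c'-c)\bigr|\leq\frac{n^2+(n')^2}{14}+O(n+n').
\]
Here we compare both sets with $\gamma(-\infty)=\gamma'(-\infty)$ for $i<c$, compare both with $\gamma(\infty)=\gamma'(\infty)$ for $i\geq c$, and use Lemma~\ref{lem:opt}. Summing over the blocks,
\[
|E(M)\sd E(zM')|\leq\frac{\ell(f)^2+\ell(g)^2}{14}+O(N).
\]

By Proposition~\ref{prop:cost}, it remains to show that the pair $(M,zM')$ has $O(N)$ idle points. Let $\Sigma$ be the convex hull of $S\cup zS'$, and consider a ray of $\R\setminus\Sigma$. We claim that no wall of $E(M)\sd E(zM')$ is located in it. We have already seen this when $f$ is the identity on the ray. Otherwise one of $f^{\pm1}$ maps the ray into itself without fixed points. Neither marking has a transition in the ray, so one such wall would give infinitely many, which is impossible. It follows that a point outside $\Sigma$ that is exterior for both markings is not interior to the support of $(M,zM')$. Thus all idle points lie in~$\Sigma$.

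The idle points in $S$ or $zS'$ are spaces of $M$ or $zM'$ respectively, so there are $O(N)$ of them. If $S$ and $zS'$ are disjoint, then $f$ has no fixed points by Lemma~\ref{lem:fixed}, and $\R$ is a single bump. In that case $S$ and $zS'$ both meet $U_{c-1}\cup U_c$, so the interval between them lies in these two domains. Outside $S$, the map $f$ shifts the exterior points of $M$ by at most $\ell(f)$ places. Hence this interval contains at most $2\ell(f)$ of them.
\end{proof}

\section{A Lower Bound}

Equality holds in both \eqref{eq:lip} and \eqref{eq:key} for a pattern that costs $8$ per domain and changes $8$ new walls each time. Equality also holds in \eqref{eq:key} for the translation $t+1$, which costs $2$ per domain and changes nothing. Our elements follow the first pattern for $k$ domains, translate for $6k$ domains, and then undo the first pattern in $k$ more domains.

Let $\varphi\colon[0,3]\to[2,5]$ be the map that is linear on each of five intervals as follows:
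\begin{gather*}
[0,\tfrac14]\to[2,3],\qquad[\tfrac14,\tfrac12]\to[3,4],\qquad[\tfrac12,1]\to[4,\tfrac{17}4],\\
[1,2]\to[\tfrac{17}4,\tfrac92],\qquad[2,3]\to[\tfrac92,5].
\end{gather*}
Its forest diagram has five leaves and a left vine of two carets in each forest. This is the repeating unit of the elements $g_n$ of~\cite{BM}.

We also need two charts with image $[0,2]$. Let $\epsilon_1(t)=2t$, and let $\epsilon_2$ have slopes $1$, $2$, $4$ on $[0,\frac12]$, $[\frac12,\frac34]$, $[\frac34,1]$ respectively. Note that $\epsilon_1^{-1}(\frac13)=\frac16$ and $\epsilon_2^{-1}(\frac13)=\frac13$.

For $k\geq 3$ and $\epsilon\in\{\epsilon_1,\epsilon_2\}$, put $m=9k+4$ and $m'=12k+5$. Define $f=f_{k,\epsilon}\in F$ by the following rules.
\begin{itemize}
\item For $0\leq t\leq 3$ and $0\leq j<k$,
\[
f(t+3j)=\varphi(t)+3j\qquad\text{and}\qquad f(t+m+3j)=\varphi(t)+m+3j.
\]
We call $[0,3k)$ and $[m,m+3k)$ the first and second \newword{ramps}. Their $j$th \newword{cells} are $[3j,3j+3)$ and $[m+3j,m+3j+3)$.
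\item $f(t)=t+1$ on $(-\infty,-1]$, on $[3k+2,m-2]$, and on $[m'+2,\infty)$.
\item $f(t)=t+2$ on $[m-1,m]$ and on $[m'-1,m']$.
\item $f$ maps $[3k,3k+2]$ linearly onto $[3k+2,3k+3]$, and maps $[m-2,m-1]$ linearly onto $[m-1,m+1]$.
\item $f(t)=\epsilon(t+1)$ on $[-1,0]$, and $f(t)=m'+2+\epsilon^{-1}(t-m')$ on $[m',m'+2]$.
\end{itemize}

\begin{lemma}\label{lem:example}
The element $f=f_{k,\epsilon}$ is conjugate to $x_0^{-1}$, and $\ell(f)=28k+O(1)$.
\end{lemma}

\begin{proof}
We have $f(t)>t$ everywhere. For $0\leq j<k$, follow a point of the fundamental domain $[3j,3j+2)$ until it enters $[3j+3,3j+5)$. Identifying both domains with $\R/2\Z$, we obtain the piecewise-linear map
\[
\theta\colon\quad[0,\tfrac14]\to[\tfrac32,2],\quad[\tfrac14,\tfrac12]\to[0,1],\quad[\tfrac12,1]\to[1,\tfrac54],\quad[1,2]\to[\tfrac54,\tfrac32].
\]
The cells of the second ramp give the same map. The passage from $[3k,3k+2)$ to $[m,m+2)$ is the half-turn $\rho(t)=t+1$, and so is the passage from $[m'-1,m'+1)$ to $[m',m'+2)$. Checking on the four intervals above shows that $\theta\rho\theta=\rho$. So the passage from $[-1,0)$ to $[m'+2,m'+3)$ is
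\[
\epsilon^{-1}\rho\,\theta^k\rho\,\theta^k\epsilon=\mathrm{id}.
\]
The sequence $f^Nx_0^N$ stabilizes on each bounded interval, and its limit $h$ is the identity on $(-\infty,0]$. By the displayed formula, $h$ is an integer translation near $+\infty$. Thus $h\in F$ and $h^{-1}fh=x_0^{-1}$.

We compute the length from the marking $M_0$. Apart from the cell containing $0$, each cell has five spaces, no idle points, and exactly eight transitions. Translating the cell to $[0,3)$, these are
\begin{equation}\label{eq:eight}
\begin{gathered}
\text{the carets on }[0,1],\ [0,\tfrac12]\text{ and the flags on }[0,1],\ [\tfrac12,1];\\
\text{the $f$-preimages of the carets on }[4,5],\ [4,\tfrac92]\text{ and the flags on }[2,3],\ [4,5].
\end{gathered}
\end{equation}
Their locations lie in $\{0,\frac14,\frac12,1,2\}$. There are only $O(1)$ other transitions. There are $6k+O(1)$ idle points, all but $O(1)$ of them between the ramps. By Proposition~\ref{prop:cost}, $\ell(f)=16k+12k+O(1)$.
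\end{proof}

Since $f$ is the translation $t+1$ near $-\infty$, the location of $f^{-N}\omega$ modulo $1$ is constant for large $N$. We call this value the \newword{phase} of the wall $\omega$, or of its orbit. Call an orbit \newword{good} if its phase is within $1/20$ of $\epsilon^{-1}(1/3)$ and it contains exactly two transitions of $M_0$, one in each ramp. If these are $\omega$ and $f^r\omega$ with $r>0$, we call $r$ the \newword{span} of the orbit.

\begin{lemma}\label{lem:good}
All but $O(1)$ of the transitions of $M_0$ lie in good orbits. Each good orbit has span $O(k)$, and the sum of the spans is $56k^2+O(k)$.
\end{lemma}

\begin{proof}
Let $\omega$ be a transition in cell $j\geq 1$ of the first ramp. We claim that the walls $f^r\omega$ for $1\leq r\leq k-j$ either all lie in $E(M_0)$ or all lie outside it.

For the first three walls in \eqref{eq:eight}, induction shows that the chart of $f^r\omega$ contains $[-1,1]+3(j+r)$. It is therefore too long to belong to $D(M_0)$. For the other five, the chart of $f\omega$ is a member of $D(M_0)$ inside $[1,3]+3i$, where $i$ is $j$ or $j+1$. For $i<k$, the map $f$ takes each of $[1,2]+3i$ and $[2,3]+3i$ linearly onto a right half inside $[1,2]+3(i+1)$. Thus the iterates of the flag on $[\frac12,1]$ are all on left halves, and so lie outside $E(M_0)$. The iterates of the last four walls stay in $E(M_0)$. This proves the claim.

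The points $f^i(\frac13)$ divide the line into fundamental domains, and
\[
f^j(\tfrac13)=3j+\tfrac13,\qquad f^{7k+3+j}(\tfrac13)=m+3j+\tfrac43\qquad(0\leq j\leq k).
\]
With these domains, the points of cell $j$ of the first ramp have height $j-1$ or~$j$. Those of cell $j$ of the second ramp have height $7k+j+O(1)$. Suppose that $\omega$ is as above and that $f^r\omega$ is located in cell $j'\leq k-2$ of the first ramp, with $r\geq 1$. Then $r+1\leq j'-j+2\leq k-j$, so $f^r\omega$ is not a transition. Hence the $8(k-2)$ transitions in cells $1,\dots,k-2$ of the first ramp lie in distinct orbits.

The parity of the number of transitions in an orbit does not depend on the marking, since any two of the sets $E(M)$ have finite symmetric difference. As $f$ is conjugate to $x_0^{-1}$, some marking has just one transition. So every orbit but one contains an even number of transitions of $M_0$. There are $8k+O(1)$ transitions besides the $8(k-2)$ above, and all but $O(1)$ of them are in the second ramp. It follows that, with $O(1)$ exceptions, the transitions lie in orbits containing exactly one from each ramp and no others.

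A transition in cell $j$ of the first ramp has phase $\epsilon^{-1}\theta^{-j}(s)$ for some $s\in\{0,\frac14,\frac12,1\}$. The only fixed points of $\theta$ are the repelling point $\frac13$ and the attracting point $\frac43$, so $\theta^{-j}(s)\to\frac13$. The condition on phases therefore excludes only $O(1)$ more orbits.

Finally, the span of a good orbit is the difference of the heights of its two transitions, which is $O(k)$. The spans add up to
\[
8\sum_{j<k}(7k+j)-8\sum_{j<k}j+O(k)=56k^2+O(k).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
For all $k,k'\geq 3$, we have
\begin{align*}
\cd(f_{k,\epsilon_1},f_{k',\epsilon_2})&\geq 56k^2+56(k')^2-O(k+k'),\\
\cd(f_{k,\epsilon_1},x_0^{-1})&\geq 56k^2-O(k).
\end{align*}
\end{theorem}

\begin{proof}
Let $f=f_{k,\epsilon_1}$ and $g=f_{k',\epsilon_2}$, and let $h$ be any element with $g=h^{-1}fh$. Then $h$ carries $g$-orbits to $f$-orbits, and it carries the transitions of $M_0$ for $g$ to the transitions of $hM_0$ for~$f$. It preserves phases, being an integer translation near $-\infty$.

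By Lemma~\ref{lem:good}, all but $O(1)$ transitions of $hM_0$ have phase within $1/20$ of $1/3$. The good orbits of $f$ have phase within $1/20$ of $1/6$, so all but $O(1)$ of them contain no transition of $hM_0$. Along such an orbit, membership in $E(hM_0)$ is constant, and it agrees with membership in $E(M_0)$ far out in both directions. The number of walls of $E(M_0)\sd E(hM_0)$ in the orbit is therefore its span. These orbits contribute $56k^2-O(k)$ walls.

By symmetry, the images under $h$ of the good orbits of $g$ contribute $56(k')^2-O(k')$ walls. The two families of orbits have different phases, so they are disjoint. The first inequality follows, since $\ell(h)\geq|E(M_0)\sd E(hM_0)|$ by Proposition~\ref{prop:cost}.

If instead $g=x_0^{-1}$, then $hM_0$ has only one transition, and the same count over the good orbits of $f$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
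The upper bound for $\CLF(i,j)$ is Theorem~\ref{thm:upper}. For the lower bound, suppose first that $i$ and $j$ are large. By Lemma~\ref{lem:example} there are $k=i/28-O(1)$ and $k'=j/28-O(1)$ such that $f_{k,\epsilon_1}$ and $f_{k',\epsilon_2}$ have lengths at most $i$ and $j$. These elements are conjugate, and Theorem~\ref{thm:lower} gives
\[
\CLF(i,j)\geq\frac{56(i^2+j^2)}{28^2}-O(i+j)=\frac{i^2+j^2}{14}-O(i+j).
\]
If one of $i$ and $j$ is below a fixed constant, we use $x_0^{-1}$ in place of the corresponding element. If both are, there is nothing to prove.

Finally, $i+j\leq n$ implies $i^2+j^2\leq n^2$, and $\CLF(n)\geq\CLF(n-1,1)$. Hence $\CLF(n)=n^2/14+O(n)$.
\end{proof}

\end{document}
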